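\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\amoon}{\alpha^\natural}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mG}{\mathcal G}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mV}{\mathcal V}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Aut}{\operatorname{Aut}}
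\newcommand{\cores}{\operatorname{cor}}

\title{The Refined Monster from String Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We realise the categorical extension of the Monster classified by the moonshine anomaly as the automorphisms of a finite dimensional object in a bicategory. For each of the primes $p=2,3,5,7,13$, we use a Jordan subgroup to define a basic representation of the string group of a compact connected Lie group of rank $24$. We compute its centraliser and show that it is the restriction of the refined Monster to a subgroup containing a Sylow $p$-subgroup. Our object consists of the Griess algebra and a tensor product of basic representations for $Spin(32)/C_2\times E_8$ and $E_6^4/3^2$. We obtain a formula for the moonshine anomaly, on the whole Monster, in terms of the Chern--Simons classes of these two groups.
\end{abstract}

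\maketitle

\section{Introduction}

The Monster $M$ is the symmetry group of a commutative algebra $B$ of dimension $196884$, the Griess algebra \cite{Gri82}, \cite{Tit84}. Frenkel, Lepowsky and Meurman recognised $B$ as the weight two part of a vertex operator algebra $V^\natural$ with graded dimension $j-744$ \cite{FLM88}. Passing from $B$ to $V^\natural$ leaves the group unchanged, but it reveals a piece of structure that $B$ keeps hidden. The twisted modules of $V^\natural$ multiply like the elements of $M$, and the associator of their product is a class
$$\amoon\in H^3(M;U(1)),$$
the moonshine anomaly. Mason predicted that its order is $24$. Johnson-Freyd proved this in the language of conformal nets \cite{JF19}, and we use his definition of $\amoon$.

A class of degree three determines a categorical group. The one belonging to $\amoon$ is the \emph{refined Monster} $\mM$. In \cite{Gan24}, Ganter asks for an object of a bicategory whose automorphisms form $\mM$, and proposes finite dimensional categorical Lie groups as the place to look. She shows that the centraliser of the basic representation of the categorical Leech torus, extended by $\{\pm1\}$, is a categorical extension of the subgroup $2^{1+24}$ of the Monster.

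There are two obstacles to going further. First, the usual finite dimensional source of $3$-cocycles is not available, since $\amoon$ is neither a Chern class nor a fractional Pontryagin class of a representation of $M$ \cite{JF19}. Second, although the Leech lattice is tied to $\amoon$ by Johnson-Freyd's finite group T-duality, the Lie group $U(1)^{24}.Co_0$ on the other side of that duality is disconnected. Its categorical extensions are not determined by the bilinear form of the lattice. They can be changed by any element of $H^3(Co_0;U(1))\cong C_{24}$, an ambiguity as large as the class one is trying to describe.

We will remove the ambiguity by dualising along larger subgroups, until the Lie group becomes connected. Let $(L,I)$ be a Niemeier lattice with roots, and let $K$ be the compact connected Lie group with this root system and with cocharacter lattice $L$. The form $I$ alone determines a categorical extension $\mK$ of $K$, its string group. In each of the cases
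$$
\begin{array}{c|ccccc}
p&2&3&5&7&13\\ \hline
\text{root system}&D_{16}E_8&E_6^4&E_8^3&A_6^4&A_{12}^2\\
E&2^5&3^3&5^3&7^2&13^2
\end{array}
$$
we find that $\mK$ splits over an elementary abelian group $E$, built from the Jordan subgroups of Alekseevskii \cite{Ale74}. We call the resulting action of $\mK$ on twisted skyscraper sheaves over $E\backslash K$ the basic representation. Its centraliser is a finite categorical group, with group of isomorphism classes $H_p$ and class $\beta_p$, say.

Theorem \ref{thm:centraliser} states that $H_p$ is a subgroup of the Monster containing a Sylow $p$-subgroup, and that $\beta_p$ is the restriction of $\amoon$. The primes $2$ and $3$ then suffice to assemble all of $\mM$. Take one copy of the basic representation for each way of obtaining $B$ from one of these two Lie groups, and form their tensor product. Theorem \ref{thm:main} states that the automorphisms of $B$ together with this category form the refined Monster. In cohomological terms,
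$$\amoon\,=\,\cores_{H_2}^M\beta_2+\cores_{H_3}^M\beta_3 .$$
To our knowledge, this is the first finite dimensional description of the moonshine anomaly on the whole Monster.

We should say what is not achieved. We do not obtain a new construction of $M$ as an ordinary group. The Griess algebra, with the actions of the finite groups $H_2$ and $H_3$ on it, is part of our object, and it comes from an orbifold construction. Conformal nets are also used in the proofs. The point is that all the \emph{categorical} data come from the two bilinear forms, with no further choices.

Our method extends the cyclic T-duality of \cite{JF19}, which was applied there at the same five primes. Descriptions of $V^\natural$ in terms of Niemeier lattices with roots go back to the treatment of triality in \cite{FLM88}. The ones closest to our case $p=2$ are the constructions from three copies of $E_8$ by Miyamoto \cite{Miy04} and Shimakura \cite{Shi11}. The link between Jordan subgroups and sporadic groups goes back to Thompson's use of $2^5\subset E_8$, see \cite{KT94}.

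\section{Background on categorical groups and their representations}

\subsection{Representations and centralisers}
Let $G$ be a discrete group, and let $\mG$ be the categorical central extension of $G$ by $\bbB\bbC^\times$ with class $\alpha\in H^3(G;\bbC^\times)$. We write $\Vect_G^\alpha$ for its linearisation, the category of finite dimensional $G$-graded vector spaces with associator $\alpha$. A \emph{representation} of $\mG$ will be a right module category $\mV$ over $\Vect_G^\alpha$. Its \emph{centraliser} $\mC(\mV)$ is the categorical group of module auto-equivalences of $\mV$.

For finite $G$, we identify $H^3(G;\bbC^\times)$, $H^3(G;U(1))$ and $H^4(G;\bbZ)$ and write these groups additively. We let $\mM$ be the extension of $M$ by $\bbB\bbC^\times$ with class $\amoon$. The Schur multiplier of $M$ is trivial, so $H^3(M;C_{24})$ is the $24$-torsion of $H^3(M;\bbC^\times)$. Hence $\mM$ has, up to equivalence, a unique reduction to an extension by $\bbB C_{24}$, which is the form in which it appears in \cite{Gan24}.

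\subsection{Splittings}
\begin{Def}
A \emph{splitting} of $\mG$ over a finite abelian subgroup $E\subset G$ is a monoidal functor $\psi\colon E\to\mG$ covering the inclusion. It defines an algebra
$$A_\psi=\bigoplus_{e\in E}\psi(e)$$
in $\Vect_G^\alpha$. The representation $\mV_\psi$ \emph{induced} from $\psi$ is the category of left $A_\psi$-modules.
\end{Def}

The simple objects of $\mV_\psi$ are indexed by $E\backslash G$. Splittings over $E$ exist if and only if $\alpha|_E=0$, and then their isomorphism classes form a torsor under $H^2(E;\bbC^\times)$. The group $G$ acts by conjugation on the pairs $(E,[\psi])$, and conjugate pairs induce equivalent representations. We write $\widehat E$ for the character group of $E$.

\begin{Lem}\label{lem:bimodules}
Let $F\subset G$ be the stabiliser of $(E,[\psi])$. Then $\mC(\mV_\psi)$ is the categorical group of invertible $A_\psi$-bimodules, and a simple bimodule is invertible if and only if it is supported in $F$. We have $\pi_1\mC(\mV_\psi)=\bbC^\times$ and an exact sequence
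$$1\longrightarrow\widehat E\longrightarrow\pi_0\mC(\mV_\psi)\longrightarrow F/E\longrightarrow1.$$
\end{Lem}

\begin{proof}
Write $A=A_\psi$. The module endofunctors of $\mV_\psi$ are the functors $X\otimes_A-$ for bimodules $X$. A simple bimodule is supported on one double coset $EgE$. Those with given support correspond to the irreducible projective representations of $E\cap gEg^{-1}$ whose multiplier is the difference of $\psi$ and its $g$-conjugate \cite{Ost03}.

An invertible bimodule is simple as a left module, so it has length $|E|$. This forces $gEg^{-1}=E$ and forces the projective representation to have dimension one. Hence $g\in F$. Conversely, let $g\in F$, and let $x$ be an object of $\mG$ over $g$. Then the simple bimodules supported on $Eg$ form a torsor under $\widehat E$. They are the objects $A\otimes x$, with the right action defined by an algebra isomorphism $x\otimes A\otimes x^{-1}\cong A$, and these are invertible.
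\end{proof}

Given finitely many triples $(G_\omega,\alpha_\omega,\psi_\omega)$, the tensor product $\boxtimes_\omega\mV_{\psi_\omega}$ is a representation of the extension of $\prod G_\omega$ with class $\sum\alpha_\omega$. It is induced from the product of the splittings.

\begin{Cor}\label{cor:product}
Every auto-equivalence of the representation $\boxtimes_\omega\mV_{\psi_\omega}$ is isomorphic to a product $\boxtimes_\omega\Phi_\omega$, with $\Phi_\omega\in\mC(\mV_{\psi_\omega})$ unique up to isomorphism. Its automorphisms are the non-zero scalars.
\end{Cor}

\begin{proof}
Both outer terms of the exact sequence in Lemma \ref{lem:bimodules} are compatible with products.
\end{proof}

\subsection{String groups}\label{sec:string}
Let $K$ be a compact connected Lie group with maximal torus $T=\ft/L$. Restriction to $T$ identifies $H^4(BK;\bbZ)$ with the even symmetric bilinear forms on $L$ invariant under the Weyl group \cite[Theorem 6]{Hen17}. The class $k$ of such a form $I$ determines a finite dimensional categorical Lie group $\mK$ extending $K$ \cite{SP11}, the \emph{string group} of $(K,I)$.

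We will only use the underlying discrete categorical group of $\mK$, with scalars extended to $\bbC^\times$. Its class is the Chern--Simons class of $k$, which we also denote $k$. On a finite subgroup $F$ it agrees with $k|_F\in H^4(F;\bbZ)$. If $v\in L$ and $e=\exp(v/n)$ has order $n$, then
\begin{equation}\label{eq:cyclic}
k|_{\langle e\rangle}=\tfrac12I(v,v)\quad\text{in}\quad H^4(C_n;\bbZ)=\bbZ/n\bbZ,
\end{equation}
as one sees by restricting to the cocharacter $v$.

\section{The basic representation of a Niemeier string group}

\subsection{Jordan subgroups}
The following definition is tailored to the examples we need.

\begin{Def}
Let $G$ be a compact connected Lie group of adjoint type with Lie algebra $\fg$. We call an elementary abelian $p$-subgroup $E\subset G$ a \emph{Jordan subgroup} if
\begin{enumerate}
\item[(J1)] $\fg^E=0$, and $\fg^{E'}$ is a Cartan subalgebra for every $E'\subset E$ of index $p$;
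\item[(J2)] the image of the normaliser of $E$ in $GL(E)$ is $SL(E)$.
\end{enumerate}
\end{Def}

\begin{Exa}
The following are Jordan subgroups, with centralisers of the indicated orders.
$$
\begin{array}{c|ccccc}
G&PU(p),\ p\text{ odd}&PSO(32)&E_8&E_6^{ad}&E_8\\ \hline
E&p^2&2^5&2^5&3^3&5^3\\
|C_G(E)|&p^2&2^{35}&2^{15}&3^6&5^3
\end{array}
$$
The first is generated by the cyclic shift matrix $X$ and by $Y=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$, where $\zeta=e^{2\pi i/p}$.

The second is given by the regular representation of $E=2^5$, with basis $(v_\chi)_{\chi\in\widehat E}$ of eigenvectors. The kernel of a character $\mu\neq1$ fixes the span of the sixteen commuting elements $v_\chi\wedge v_{\chi\mu}$ of $\mathfrak{so}(32)$. The normaliser consists of the signed permutation matrices of determinant one, modulo $\pm1$, whose underlying permutation of $\widehat E$ is affine linear. Such a matrix centralises $E$ in $PSO(32)$ exactly when this permutation is a translation, and this gives $2^{30}\cdot2^5$ elements.

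The last three are Alekseevskii's subgroups, with normalisers
$$2^{5+10}.SL_5(2),\qquad 3^{3+3}{:}SL_3(3),\qquad 5^3{:}SL_3(5),$$
see \cite{Ale74}, \cite{Gri91}, \cite{KT94}. For (J1), see also \cite{Eld09}. The group $3^3$ lies in the subgroup $F_4$ of $E_6$, where its normaliser is $3^3{:}SL_3(3)$.
\end{Exa}

If $E$ is embedded as a Jordan subgroup in each of $G_1,\dots,G_m$, then it is a Jordan subgroup of $\prod G_i$. Its centraliser is the product of the centralisers in the factors.

\subsection{Five Niemeier groups}\label{sec:five}
Fix a prime $p\in\{2,3,5,7,13\}$. Let $(L,I)$ be the Niemeier lattice with the root system listed for $p$ in the introduction, and let $Q\subset L$ be its root lattice \cite[Chapter 16]{CS99}. Let $\widetilde K$ be the simply connected compact group with this root system. Its centre is $Q^*/Q$, and we set
$$K=K_p=\widetilde K\big/(L/Q).$$
Then $K$ has maximal torus $\ft/L$, and its centre $Z=Q^*/L$ is an elementary abelian $p$-group. We write $\fk$ for the Lie algebra of $K$, and $\mK=\mK_p$ for the string group of $(K,I)$.

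We define a Jordan subgroup $\overline E\cong p^r$ of $K/Z$ as follows.
\begin{description}
\item[$p=2$] Embed $2^5$ diagonally in $PSO(32)\times E_8$.
\item[$p=3$] Embed $3^3$ in $F_4^4\subset\widetilde K$ by $e\mapsto(e,e,e^{-1},e^{-1})$, and take the image.
\item[$p=5$] Embed $5^3$ in $E_8^3$ by $e\mapsto(e,e,u(e))$, where $u\in GL_3(5)$ has determinant $3$.
\item[$p=7,13$] Choose an element $(\zeta^{d_1},\dots,\zeta^{d_m})$ of $L/Q\subset SU(p)^m$ with no entry equal to $1$. The glue words $[1216]$ and $[15]$ provide such elements. Take the image of the group generated by $(X,\dots,X)$ and $(Y^{d_1},\dots,Y^{d_m})$.
\end{description}
Let $\Sigma$ be the set of pairs $(E,[\psi])$, where $E\subset K$ maps isomorphically onto $\overline E$ and $\psi$ is a splitting of $\mK$ over $E$.

\begin{Lem}\label{lem:exist}
The set $\Sigma$ is not empty.
\end{Lem}

\begin{proof}
We have to find a lift $E$ of $\overline E$ with $k|_E=0$.

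Let $p=2$. A non-trivial element of $2^5\subset E_8$ fixes a subalgebra of dimension $15\cdot8=120$, so it is conjugate to $\exp(v/2)$ with $v$ of norm $4$. A non-trivial element of $2^5\subset PSO(32)$ has sixteen eigenvalues $-1$. Its two lifts to $Spin(32)/C_2$ are conjugate to $\exp(v/2)$ with
$$v=(1^8,0^8)\quad\text{or}\quad v=(1^8,0^7,2),$$
and these are vectors of $D_{16}$ of norms $8$ and $12$. So the preimage of $\overline E$ in $K$ has exponent two. It is therefore elementary abelian, and a lift $E$ exists. By \eqref{eq:cyclic}, the class $k$ vanishes on each cyclic subgroup of $E$.

This implies $k|_E=0$. Indeed, $H^4(E;\bbZ)$ embeds in $H^4(E;\bbF_2)\subset\bbF_2[x_1,\dots,x_5]$ as the image of $Sq^1$, which is spanned by the polynomials
$$x_i^4,\qquad x_i^2x_j^2,\qquad x_ix_jx_l(x_i+x_j+x_l)\qquad(i<j<l).$$
Restriction to $\langle e\rangle$ is evaluation at $e$. As functions on $E$, these polynomials equal $x_i$, $x_ix_j$ and $x_ix_jx_l$, which are linearly independent.

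For odd $p$, we have an isomorphism of $GL(E)$-modules
$$H^4(E;\bbZ)\cong Sym^2(E^*)\oplus\Lambda^3(E^*),$$
see \cite[Lemma 3.1]{JFT19}. If $p=3$ or $5$, then $\overline E$ was defined by way of a lift $E$. Let $c$ be the restriction of the level one class of a single factor to its Jordan subgroup. Since $c$ is invariant under $SL_3(p)$, it lies in $\Lambda^3(E^*)$, on which $GL_3(p)$ acts by the determinant. So $k|_E$ equals $(1+1-1-1)c=0$ for $p=3$ and $(1+1+3)c=0$ for $p=5$.

If $p=7$ or $13$, the commutator of our two generators lies in $L/Q$, so they generate a lift $E$. Each non-trivial element of $E$ comes from an element of order $p$ in $SU(p)^m$, each of whose components generates a regular representation of $C_p$. The second Chern class of this representation vanishes for $p\geq5$. So the quadratic form $k|_E\in Sym^2(E^*)$ vanishes on each line, and hence is zero.
\end{proof}

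\begin{Def}
The \emph{basic representation} $\mV_p$ of $\mK_p$ is the representation induced from an element $(E,[\psi])$ of $\Sigma$. We write
$$H_p=\pi_0\mC(\mV_p)\qquad\text{and}\qquad\beta_p\in H^3(H_p;\bbC^\times)$$
for the group and the class of its centraliser.
\end{Def}

We will see that $\mV_p$ does not depend on the element of $\Sigma$. Geometrically, $\psi$ descends the gerbe of $\mK$ to the compact manifold $E\backslash K$, and $\mV_p$ is the category of twisted skyscraper sheaves there. For $p=2$ and $p=3$, this manifold has dimension $744$ and $312$.

\subsection{A numerical coincidence}
Let $N\subset K$ be the preimage of the normaliser of $\overline E$. It acts on $\Sigma$, and (J2) gives
$$|N|=|Z|\cdot|C_{K/Z}(\overline E)|\cdot|SL_r(p)|.$$
There are $|Z|^r$ lifts of $\overline E$, and each carries at most $|H^2(E;\bbC^\times)|=p^{r(r-1)/2}$ classes of splittings. So
\begin{equation}\label{eq:bound}
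|\Sigma|\ \leq\ s:=|Z|^r\,p^{r(r-1)/2}.
\end{equation}
Writing $|\cdot|_p$ for the $p$-part of the order, we have
$$
\begin{array}{c|cccccc}
p&r&|Z|&|C_{K/Z}(\overline E)|&|N|_p&s&|M|_p\\ \hline
2&5&2&2^{50}&2^{61}&2^{15}&2^{46}\\
3&3&3^2&3^{24}&3^{29}&3^{9}&3^{20}\\
5&3&1&5^9&5^{12}&5^3&5^9\\
7&2&7^2&7^8&7^{11}&7^5&7^6\\
13&2&13&13^4&13^6&13^3&13^3
\end{array}
$$
In each row,
\begin{equation}\label{eq:coincidence}
|N|_p=s\cdot|M|_p.
\end{equation}

\section{Centralisers and normalisers}

\subsection{Orbifolds}\label{sec:orbifolds}
Let $\mA$ be a holomorphic conformal net, viewed on the real line, and fix an interval $J$. For an automorphism $g$ of $\mA$, a \emph{$g$-twisted automorphism} $\theta_g$ of the quasi-local algebra is one that acts trivially to the left of $J$ and as $g$ to the right of $J$. It is unique up to conjugation by a unitary in $\mA(J)$. Given these for all $g$ in a group $G$, we may write
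$$\theta_g\theta_h=Ad(u_{g,h})\,\theta_{gh},\qquad \theta_g(u_{h,l})\,u_{g,hl}=\alpha(g,h,l)\,u_{g,h}u_{gh,l}.$$
The class of $\alpha$ is the \emph{anomaly} of the action. A change of orientation conventions multiplies all anomalies by $-1$. We use the conventions of \cite{BK26}, in which a positive level gives a positive class.

We need the following known facts. Let $F\subset\Aut(\mA)$ be finite, with anomaly $\alpha$.

\begin{enumerate}
\item[(O1)] We have $\Rep(\mA^F)\simeq\mZ(\Vect_F^\alpha)$. The holomorphic extensions of $\mA^F$ correspond to the Lagrangian algebras in this Drinfeld centre, and hence to the conjugacy classes of pairs consisting of a subgroup of $F$ and a trivialisation of $\alpha$ on it. The extension $\mA_\psi$ belonging to a splitting $(E,\psi)$ contains $\mA^E$, and it is the same for all $F$ containing $E$. See \cite{Mug05}, \cite[\S2.2]{JF19}, \cite{DS17}, \cite{EG22}.

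\item[(O2)] If the category of $A_\psi$-bimodules in $\Vect_F^\alpha$ is $\Vect_H^\beta$, then $H$ acts faithfully on $\mA_\psi$, with fixed net $\mA^F$ and anomaly $\beta$.
\end{enumerate}

Statement (O2) is finite group T-duality, compare \cite[\S2.3]{JF19}. To deduce it from (O1), use the braided equivalence $\mZ(\Vect_F^\alpha)\simeq\mZ(\Vect_H^\beta)$. It takes the Lagrangian algebra of $\psi$ to the algebra of functions on $H$ in $\Rep(H)$ \cite[\S4]{DMNO13}. So $\mA_\psi$ is the Doplicher--Roberts extension of $\mA^F$ with group $H$. Its twisted representations are the modules over this algebra \cite{Mug05}, and these form $\Vect_H^\beta$.

Lattice vertex operator algebras $V_L$ and the Moonshine module $V^\natural$ have associated nets $\mA_L$ and $\mA^\natural$. We use these parts of the comparison between the two languages.

\begin{enumerate}
\item[(O3)] The automorphisms of these nets are the unitary automorphisms of the vertex operator algebras, and $\Aut(\mA^\natural)=M$. Passing to nets commutes with taking fixed points. Isomorphic simple unitary vertex operator algebras are unitarily isomorphic \cite[\S\S5--8]{CKLW18}. The local finite index extensions of a lattice net are the nets of the even overlattices \cite{Gui25}.

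\item[(O4)] Let $\Lambda$ be the Leech lattice, and let $g$ be an automorphism of $V_\Lambda$ of order $p\in\{2,3,5,7,13\}$ with no non-zero fixed vector of weight one. Then $V_\Lambda^g\cong(V^\natural)^z$ for an element $z\in M$ of order $p$ \cite{FLM88}, \cite{CLS18}, \cite{ALY18}.
\end{enumerate}

\subsection{The orbifold by a Jordan subgroup}
We return to the notation of Section \ref{sec:five}. The weight one space of $V_L$ is the complexification of $\fk$, and $K$ acts faithfully on $\mA_L$.

\begin{Lem}\label{lem:level}
The anomaly of the action of $K$ on $\mA_L$ is $k$.
\end{Lem}

\begin{proof}
The currents generate the level one loop group net of $\widetilde K$ inside $\mA_L$, and the loop group acts projectively on the vacuum Hilbert space of $\mA_L$. Given an interval, each loop is the product of a loop that is trivial on this interval and a loop supported in a slightly larger one. By locality and outer continuity, conjugation by a loop therefore preserves the local algebra of the interval, and its effect there depends only on the restriction of the loop. Constant loops act through $K$.

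For $g\in\widetilde K$, choose a smooth map $\gamma_g\colon\bbR\to\widetilde K$ that equals $1$ to the left of $J$ and $g$ to the right of $J$. By the previous paragraph, conjugation by $\gamma_g$ is a $g$-twisted automorphism of $\mA_L$. For $u_{g,h}$ we may take a unitary implementing the loop $\gamma_g\gamma_h\gamma_{gh}^{-1}$. These unitaries lie in the loop group net, so the pull-back of the anomaly to $\widetilde K$ is computed inside that net. By \cite[Theorem 1.1]{BK26}, it is the level one class on each simple factor. (This is the operator algebraic form of the loop group model of the string group in \cite{BSCS07}.) So the anomaly and $k$ have the same pull-back to $\widetilde K$.

It remains to show that this pull-back is injective on the third cohomology of the discrete groups. Consider the fibration
$$B\widetilde K^\delta\longrightarrow BK^\delta\longrightarrow K(L/Q,2).$$
The base has no homology in degrees one and three, and the fibre has none in degree one, since $\widetilde K$ is perfect. By the Serre spectral sequence, $H_3(\widetilde K^\delta)\to H_3(K^\delta)$ is surjective. Now dualise.
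\end{proof}

By Lemma \ref{lem:level} and (O1), each $(E,[\psi])\in\Sigma$ defines a holomorphic extension $\mA_\psi$ of $\mA_L^E$.

\begin{Lem}\label{lem:moonshine}
For each element of $\Sigma$, the net $\mA_\psi$ is isomorphic to $\mA^\natural$.
\end{Lem}

\begin{proof}
We first note that
\begin{equation}\label{eq:norm}
I(\xi,\xi)>2\quad\text{whenever $\exp(\xi)$ is a non-trivial element $e$ of $E$.}
\end{equation}
Indeed, choose a subgroup of index $p$ in $E$ that does not contain $e$. By (J1), it fixes a Cartan subalgebra, on which $e$ acts without non-zero fixed vectors. So $e$ acts on $V_L$ as a lift of a fixed point free isometry of order $p$. The lowest weight of its irreducible twisted module is therefore \cite{DL96}
$$\frac{24}{p-1}\sum_{j=1}^{p-1}\frac{j(p-j)}{4p^2}=1+\frac1p.$$
The same twisted module is built on the coset $L\pm\xi$ and contains a vector of weight $\frac12I(\xi,\xi)$. This proves \eqref{eq:norm}.

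Now fix $E'\subset E$ of index $p$, and take $\ft=\fk^{E'}$. Since $K$ is connected, $E'$ lies in the maximal torus $T$. Hence $\mA_L^{E'}=\mA_{L'}$, where $L'\subset L$ is the lattice dual to $\exp^{-1}(E')$. By (J1), the lattice $L'$ has no roots.

The splitting $\psi$ identifies $\Rep(\mA_L^E)$ with the pointed braided category of the group $E\times\widehat E$ with quadratic form $(e,\chi)\mapsto\chi(e)$. Its isotropic subgroups give the local extensions of $\mA_L^E$. Let $D\subset\widehat E$ be the annihilator of $E'$. Then $\mA_L$, $\mA_{L'}$ and $\mA_\psi$ correspond to $\widehat E$, $D$ and $E$.

The Lagrangian subgroup $E'\times D$ gives a holomorphic extension of $\mA_{L'}$. By (O3), this is $\mA_\Lambda$ for an even unimodular lattice $\Lambda$ with
$$L'\subset\Lambda\subset\exp^{-1}(E').$$
Since $E'\times D$ meets $\widehat E$ in $D$, we have $\Lambda\cap L=L'$. By \eqref{eq:norm}, the lattice $\Lambda$ has no roots, so it is the Leech lattice.

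A non-trivial character of $(E'\times D)/E'$ defines an automorphism $g$ of order $p$ of $\mA_\Lambda$, whose fixed net corresponds to $E'$. The weight one space $\ft_\bbC$ lies in the sectors of $D\setminus\{1\}$, because $\fk^E=0$. So $g$ fixes no non-zero vector of weight one. By (O3) and (O4), the net $\mA^\natural$ is a holomorphic extension of $\mA_\Lambda^g$. So is $\mA_\psi$, because $E'\subset E$. Both extensions differ from $\mA_\Lambda$. By (O1), the fixed net of a group of prime order has at most two holomorphic extensions, and the lemma follows.
\end{proof}

\subsection{The centraliser of the basic representation}

\begin{Thm}\label{thm:centraliser}
Let $p\in\{2,3,5,7,13\}$.
\begin{enumerate}
\item The group $N$ acts transitively on $\Sigma$. In particular, the basic representation $\mV_p$ is well defined up to equivalence.
\item The group $H_p$ acts faithfully on $\mA_\psi\cong\mA^\natural$. The resulting embedding $H_p\subset M$, which is well defined up to conjugacy, satisfies $\amoon|_{H_p}=\beta_p$. In other words,
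$$\mC(\mV_p)\,\simeq\,\mM|_{H_p}.$$
\item The group $H_p$ contains a Sylow $p$-subgroup of $M$. For $p=2,3,5,7,13$, its order is
$$2^{36}|SL_5(2)|,\quad 3^{17}|SL_3(3)|,\quad 5^6|SL_3(5)|,\quad 7^5|SL_2(7)|,\quad 13^2|SL_2(13)|.$$
\end{enumerate}
\end{Thm}

\begin{proof}
Choose $(E,[\psi])\in\Sigma$, using Lemma \ref{lem:exist}, and let $F$ be its stabiliser in $K$. Then $F\subset N$, so $F$ is finite. By Lemma \ref{lem:bimodules}, the $A_\psi$-bimodules in $\Vect_F^k$ form the category $\Vect_{H_p}^{\beta_p}$, and $|H_p|=|F|$. Part (2) now follows from (O2) and Lemmas \ref{lem:level} and \ref{lem:moonshine}.

In particular, $|F|$ divides $|M|$. By \eqref{eq:coincidence}, the length $[N:F]$ of the orbit of $(E,[\psi])$ is then divisible by $s$. By \eqref{eq:bound}, it is at most $s$. So the orbit is all of $\Sigma$, and
$$|H_p|=|F|=|N|/s.$$
This proves (1), and together with \eqref{eq:coincidence} it proves (3).
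\end{proof}

For odd $p$, the orders in (3) should be compared with those of the maximal local subgroups
\begin{gather*}
3^{3+2+6+6}{:}(L_3(3)\times SD_{16}),\qquad 5^{3+3}.(2\times L_3(5)),\\
7^{2+1+2}{:}GL_2(7),\qquad 13^2{:}4L_2(13).2
\end{gather*}
of the Monster.

\begin{Cor}
The moonshine anomaly is the only class in $H^3(M;U(1))$ that restricts to $\beta_p$ on $H_p$ for all five primes.
\end{Cor}

\begin{proof}
Restriction to $H_p$ is injective on the $p$-primary part, and $H^3(M;U(1))$ has no torsion at other primes \cite[\S3]{JF19}.
\end{proof}

\subsection{The normaliser of the splitting}
Let $\mN(\psi)$ be the categorical group of pairs $(x,\phi)$, where $x$ is an object of $\mK$ and $\phi\colon x\otimes A_\psi\otimes x^{-1}\to A_\psi$ is an isomorphism of algebras. Write $\widetilde H_p=\pi_0\mN(\psi)$.

\begin{Cor}
The group $\widetilde H_p$ is an extension of $H_p$ by $E$. The pull-back of $\amoon$ to $\widetilde H_p$ equals the pull-back of the Chern--Simons class $k$ along the forgetful homomorphism $\widetilde H_p\to K$.
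\end{Cor}

\begin{proof}
We have monoidal functors
$$\mK\longleftarrow\mN(\psi)\longrightarrow\mC(\mV_p),$$
sending $(x,\phi)$ to $x$ and to the bimodule $A_\psi\otimes x$. Both are the identity on $\pi_1$, so $k$ and $\beta_p$ both pull back to the class of $\mN(\psi)$. By the proof of Lemma \ref{lem:bimodules}, the two functors identify $\widetilde H_p$ with the fibre product $F\times_{F/E}H_p$.
\end{proof}

\section{The refined Monster as an automorphism group}

\subsection{Presentations of the Griess algebra}
From now on, $p$ is $2$ or $3$. By an algebra we will mean a finite dimensional commutative algebra with an invariant bilinear form, not necessarily associative. Let $B_p$ be the weight two part of the orbifold in Theorem \ref{thm:centraliser}. This is a copy of the Griess algebra with a faithful action of $H_p$.

If $\mV$ is a representation of $\mK_p$ equivalent to $\mV_p$, then the isomorphism classes of equivalences $\mV_p\to\mV$ form an $H_p$-torsor $P$, and we set
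$$B(\mV)=P\times_{H_p}B_p.$$
An equivalence $\Phi\colon\mV\to\mV'$ induces an isomorphism of algebras $B(\Phi)$, and $B(\Phi)$ determines $\Phi$ up to isomorphism.

\begin{Def}
A \emph{presentation of type $p$} of an algebra $R$ is a pair $(\mV,\iota)$, where $\mV$ is a representation of $\mK_p$ equivalent to $\mV_p$, and $\iota\colon B(\mV)\to R$ is an isomorphism. Two presentations of the same type are \emph{equivalent} if $\iota=\iota'\circ B(\Phi)$ for some equivalence $\Phi$.
\end{Def}

\begin{Def}
The bicategory $\mathbf P$ is defined as follows.
\begin{description}
\item[objects] algebras $R$, together with a finite family of presentations $(\mV_\omega,\iota_\omega)_{\omega\in\Omega}$, of types $p(\omega)$;
\item[1-arrows] triples $(g,\sigma,\Phi)$, where $g\colon R\to R'$ is an isomorphism, $\sigma\colon\Omega\to\Omega'$ is a type preserving bijection, and
$$\Phi\colon\ \boxtimes_{\omega\in\Omega}\mV_\omega\ \longrightarrow\ \boxtimes_{\omega\in\Omega}\mV'_{\sigma\omega}$$
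is an equivalence of representations of the string group of $\prod_\omega K_{p(\omega)}$, whose factors $\Phi_\omega$ in the sense of Corollary \ref{cor:product} satisfy
\begin{equation}\label{eq:compatible}
\iota'_{\sigma\omega}\circ B(\Phi_\omega)=g\circ\iota_\omega;
\end{equation}
\item[2-arrows] isomorphisms of module functors $\Phi\Rightarrow\Phi'$, between triples with the same $g$ and $\sigma$.
\end{description}
Composition is composition of functors, after relabelling the tensor factors.
\end{Def}

We let $\mathbf B$ be the object of $\mathbf P$ consisting of the Griess algebra $B$ and one presentation from each equivalence class. It is well defined up to equivalence. Its category $\boxtimes\mV_\omega$ consists of the twisted skyscraper sheaves on a compact homogeneous space of finite, albeit very large, dimension.

\subsection{Automorphisms of $\mathbf B$}
Identify $B_p$ with $B$, so that $H_p\subset M=\Aut(B)$. The equivalence classes of presentations of $B$ then form the $M$-set
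$$\Omega=M/H_2\ \sqcup\ M/H_3.$$
Choose a representative $t_\omega$ of each coset $\omega$, and define $h(g,\omega)\in H_{p(\omega)}$ by
$$g\,t_\omega=t_{g\omega}\,h(g,\omega).$$

\begin{Thm}\label{thm:main}
The categorical group of automorphisms of $\mathbf B$ is the refined Monster,
$$\mathcal Aut_{\mathbf P}(\mathbf B)\,\simeq\,\mM.$$
We have $\amoon=\cores_{H_2}^M\beta_2+\cores_{H_3}^M\beta_3$, and the two summands are the $2$-primary and $3$-primary parts of $\amoon$. If $b_p$ is a cocycle representing $\beta_p$, then $\amoon$ is represented by
\begin{equation}\label{eq:cocycle}
(g_1,g_2,g_3)\longmapsto\prod_{\omega\in\Omega}b_{p(\omega)}\big(h(g_1,g_2g_3\omega),\,h(g_2,g_3\omega),\,h(g_3,\omega)\big).
\end{equation}
\end{Thm}

\begin{proof}
We may take $\mV_\omega=\mV_{p(\omega)}$ and $\iota_\omega=t_\omega$. Given $g\in M$, condition \eqref{eq:compatible} holds if and only if $\sigma\omega=g\omega$ and $[\Phi_\omega]=h(g,\omega)$ for all $\omega$. By Corollary \ref{cor:product}, there is thus exactly one isomorphism class of $1$-arrows over each $g$, and $\pi_1$ is the central group of scalars. So $\mathcal Aut(\mathbf B)$ is a categorical central extension of $M$ by $\bbB\bbC^\times$.

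To compute its class, choose a representative $\Psi_h\in\mC(\mV_p)$ of each $h\in H_p$, along with isomorphisms $\Psi_h\Psi_{h'}\cong\Psi_{hh'}$ whose associator is $b_p$. Lift $g\in M$ to the $1$-arrow with functor $\boxtimes_\omega\Psi_{h(g,\omega)}$. Since
$$h(g_1g_2,\omega)=h(g_1,g_2\omega)\,h(g_2,\omega),$$
the tensor products of the chosen isomorphisms compare the composite of two lifts with the lift of the product. Scalars on the tensor factors multiply, so the associator of these comparisons is \eqref{eq:cocycle}. The product over $M/H_p$ in this expression is the cochain formula for the corestriction. Hence the class of $\mathcal Aut(\mathbf B)$ is
$$\cores_{H_2}^M\beta_2+\cores_{H_3}^M\beta_3.$$

By Theorem \ref{thm:centraliser}(2), we have $\cores_{H_p}^M\beta_p=[M:H_p]\,\amoon$. We now use Theorem \ref{thm:centraliser}(3), with $|SL_5(2)|=2^{10}\cdot3^2\cdot5\cdot7\cdot31$ and $|SL_3(3)|=2^4\cdot3^3\cdot13$, to find
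\begin{align*}
[M:H_2]&=3^{18}\cdot5^8\cdot7^5\cdot11^2\cdot13^3\cdot17\cdot19\cdot23\cdot29\cdot41\cdot47\cdot59\cdot71,\\
[M:H_3]&=2^{42}\cdot5^9\cdot7^6\cdot11^2\cdot13^2\cdot17\cdot19\cdot23\cdot29\cdot31\cdot41\cdot47\cdot59\cdot71.
\end{align*}
Modulo $8$, the prime powers in the first line that differ from $1$ are $19\equiv59\equiv3$, $13^3\equiv29\equiv5$ and $7^5\equiv23\equiv47\equiv71\equiv7$. Their product is $1$. Modulo $3$, exactly eight of the prime powers in the second line equal $-1$, namely $5^9$, $17$, $23$, $29$, $41$, $47$, $59$ and $71$. The first index is divisible by $3$ and the second by $8$. So
$$[M:H_2]\equiv9\qquad\text{and}\qquad[M:H_3]\equiv16\pmod{24}.$$
By \cite[Theorem 1]{JF19}, we have $24\,\amoon=0$. The two corestrictions are therefore $9\,\amoon$ and $16\,\amoon$. These are the primary parts of $\amoon$, and their sum is $\amoon$.
\end{proof}

By Lemma \ref{lem:bimodules}, the centralisers do not change if each $K_p$ is replaced by its finite subgroup $N$. So Theorem \ref{thm:main} also holds with a semisimple category having finitely many simple objects in the place of $\boxtimes\mV_\omega$.

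One consequence of Theorem \ref{thm:centraliser} is that the Lie theoretic classes $\beta_p$ are stable under fusion in the Monster. We have deduced this from the existence of $V^\natural$. A direct proof would be the next step towards a theory of the refined Monster that does without conformal field theory.

\end{document}
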